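\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\renewcommand{\vec}{\mathbf}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\sg}{{\boldsymbol{\sigma}_3}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
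\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\err}{err}

\title{Optimal Error Terms for Orthogonal Polynomials\\ on Multiple Intervals with Non-Analytic Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size of the error in the strong asymptotics of polynomials orthogonal with respect to a Jacobi-like weight on several intervals, multiplied by a non-analytic factor $h$. All exponents greater than $-1$ and finitely many point masses are allowed. For Dini continuous $h$ we obtain asymptotics in the whole plane, with an error bound that is of exact order on each smoothness class. Away from the support no smoothness is needed: the error is controlled by polynomial approximation of $1/h$ in $L^1$, and it is $\OO(1/n)$, as for analytic $h$, when $h$ has bounded variation. This is a consequence of a quantitative Szeg\H{o}--Widom theorem that assumes only the Szeg\H{o} condition. The results improve the main theorems of Trogdon and answer his questions on optimal rates.
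\end{abstract}

\section{Introduction}

Let $S_j=[a_j,b_j]$, $1\le j\le g+1$, be disjoint intervals, ordered from left to right, and let $S$ be their union. We study the monic orthogonal polynomials $\pi_n$ of the measure
\begin{equation}\label{eq:mu}
\mu=\rho(x)\dd x+\sum_{j=1}^P r_j\delta_{c_j},\qquad \rho(x)=h(x)(b_j-x)^{\alpha_j}(x-a_j)^{\beta_j},\quad x\in S_j.
\end{equation}
Here $\rho=0$ off $S$, $h>0$, $\alpha_j,\beta_j>-1$, $r_j>0$, and the $c_j$ are distinct points of $\mathbb R\setminus S$. We write $\alpha_e$ for the exponent at an endpoint $e\in\partial S$. We set $\kappa=0$ in the Chebyshev-like case, where every $\alpha_e$ is $\pm1/2$, and $\kappa=1$ otherwise.

The leading term of $\pi_n$ off the support goes back to Widom \cite{Widom}. It is known, with an $o(1)$ error, for the whole Szeg\H{o} class \cite{CSZ,PY}. For analytic $h$ the Riemann--Hilbert method gives an $\OO(1/n)$ error in the whole plane, see \cite{KMVV} for one interval and \cite{Lahiry} for a recent treatment of several intervals. A weight with one jump is analyzed in \cite{FMS}, and uniform representations for non-analytic weights on the circle and on one interval were studied by Badkov \cite{Badkov}. The $\dbar$ method of McLaughlin and Miller \cite{MM} was applied to Jacobi-like weights on one interval in \cite{BY}. With this method Yattselev \cite{Yattselev} obtained the error $\OO(n^{-k-\alpha}\log n)$ for $g=\kappa=0$ and $h\in C^{k,\alpha}$, $k\ge3$.

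The closest work is that of Trogdon \cite{Trogdon}, who treats \eqref{eq:mu} in general. His main theorem assumes that $h\in C^{k,1}$ with $k\ge1$ and $k>2\max_e|\alpha_e|-1/2$. It gives an error that is at best $\OO(n^{-k/(k+1)})$, and it excludes real intervals near the endpoints. For $\kappa=0$ he extends Yattselev's bound to $g>0$ and $k\ge1$. He leaves open the optimal rate for $\kappa=1$ and uniformity near the endpoints, and he expects that the logarithm can be removed. The main open problem of \cite{Trogdon} is to account for the rate $n^{-\gamma-1}$ seen numerically when $h$ has a single singularity of the type $\max\{x,0\}^\gamma$.

To describe our results, let $\nu$ be the equilibrium measure of $S$ and put
\[
E_m(\varphi)_p=\max_j\ \min_{\deg f\le m}\|\varphi-f\|_{L^p(S_j,\nu)},
\]
where $f$ is a polynomial. We call a non-decreasing function $\omega\colon(0,1]\to(0,\infty)$ \emph{admissible} if $\int_0^1\omega(t)t^{-1}\dd t<\infty$ and $t^{-s}\omega(t)$ is non-increasing for some $s>0$, with $s<2$ when $\kappa=1$. The class $\cH_\omega$ consists of the real continuous functions $u$ on $S$ with $\|u\|_\infty\le\omega(1)$ and $E_m(u)_\infty\le\omega(1/m)$ for $m=1,2,\dots$.

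For $\log h\in\cH_\omega$, Theorem~\ref{t:uniform} gives asymptotics in the whole plane with the error
\begin{equation}\label{eq:eps}
\varepsilon_n=\frac\kappa n+\omega(1/n)\log n+\int_0^{1/n}\frac{\omega(t)}t\dd t.
\end{equation}
By Jackson's theorem this covers every Dini continuous $h$. For $h\in C^{k,\alpha}$, $k\ge0$, $0<\alpha\le1$, it gives $\OO(\kappa/n+n^{-k-\alpha}\log n)$, whatever the exponents are.\footnote{Take $\omega(t)=Ct^{k+\alpha}$, or $\omega(t)=Ct^{3/2}$ if $\kappa=1$ and $k+\alpha\ge2$.} In particular, the error is $\OO(1/n)$ for all the weights in the main theorem of \cite{Trogdon}.

Away from the support, Theorem~\ref{t:szego} bounds the error for every density that satisfies the Szeg\H{o} condition, with an arbitrary singular part on $S$, and it identifies the first-order term. For \eqref{eq:mu} with $h$ and $1/h$ merely bounded, the error is
\begin{equation}\label{eq:L1}
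\OO\bigl(\kappa/n+E_{cn}(1/h)_1+\ee^{-cn}\bigr),
\end{equation}
see Theorem~\ref{t:bounded}. The $L^1$ norm accounts for the extra factor $1/n$ in Trogdon's experiments. For his example we prove the rate $n^{-\gamma-1}$ and find the constant (Theorem~\ref{t:example}). Theorem~\ref{t:sharp} shows that \eqref{eq:eps} and \eqref{eq:L1} give the exact order of the worst error in $\cH_\omega$, for every admissible $\omega$, every $S$ and all exponents. Thus the logarithm can be removed off the support, but not on it.

Section~\ref{s:dbar} contains the $\dbar$ analysis. It uses an extension of $\log h$ in the manner of Dyn'kin \cite{Dynkin} and a variant of the Bessel parametrix of \cite{KMVV}. The frequencies of $\log h$ above $n$ are handled by a truncated Cauchy integral, and this removes the link between the smoothness and the exponents. Section~\ref{s:ext} rests on an exact quadratic identity for the error. Lower bounds and recurrence coefficients are the subject of Section~\ref{s:opt}. Technical proofs are collected in four appendices.

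Throughout, $n$ is large and $C,c>0$ are constants, independent of $n$ and $z$, that may change from line to line. Bold symbols are matrices and vectors, $\sg=\operatorname{diag}(1,-1)$, and the subscripts $\pm$ denote boundary values from above and below. The classical inequalities of approximation theory that we use can be found in \cite{DL}.

\subsection{The Fokas--Its--Kitaev Riemann--Hilbert problem}

Write $\cC F(z)=\frac1{2\pi\ii}\int\frac{F(x)}{x-z}\mu(\mathrm dx)$ and $\gamma_n=-2\pi\ii\|\pi_n\|_{L^2(\mu)}^{-2}$. The matrix
\[
\vec Y_n=\mat{\pi_n}{\cC\pi_n}{\gamma_{n-1}\pi_{n-1}}{\gamma_{n-1}\cC\pi_{n-1}}
\]
of Fokas, Its and Kitaev \cite{FIK} has determinant one and satisfies
\[
\vec Y_{n,+}=\vec Y_{n,-}\mat1\rho01\quad\text{on }S,\qquad \vec Y_n(z)=(\vec I+\OO(1/z))z^{n\sg},\quad z\to\infty.
\]

\subsection{The global parametrix}\label{s:global}

Let $R(z)=\prod_{e}(z-e)^{1/2}\sim z^{g+1}$ and $\fg(z)=\int_{b_{g+1}}^zQ/R$. Here $Q$ is the monic polynomial of degree $g$ for which $\Re\fg$ is the Green function of $\overline{\mathbb C}\setminus S$ with pole at infinity. It has no zeros on $S$, and $\fg'_\pm=\mp\pi\ii\nu'$, where $\nu'=|Q|/(\pi|R|)$ is the density of $\nu$.

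For real $\varphi\in L^1(\nu)$, let $\cP\varphi$ be its harmonic extension to $\overline{\mathbb C}\setminus S$. Let $\cG\varphi$ be the function that is analytic off $[a_1,b_{g+1}]$, real at infinity, and has real part $\cP\varphi$. With $\Pi(z)=\prod_j(z-c_j)$ define
\[
\Phi=\Pi\exp\Bigl((n-P)\fg-\tfrac12\cG\log(\Pi^2\rho)\Bigr),\qquad \lambda=\lim_{z\to\infty}z^{-n}\Phi(z)>0.
\]
Then $\Phi_+\Phi_-=|\Phi_\pm|^2=1/\rho$ on $S$. Across the gap $(b_j,a_{j+1})$ the exponent jumps by a constant $v_j\in\ii\mathbb R$.

We use the following known fact. For each $\vec v\in\ii\mathbb R^g$ there is a matrix $\vec L(z;\vec v)$, analytic off $[a_1,b_{g+1}]$, with $\det\vec L=1$ and $\vec L(\infty)=\vec I$, such that
\begin{gather}
\vec L_+=\vec L_-\vec J\ \text{ on }S,\quad \vec J=\mat01{-1}0,\qquad \vec L_+=\vec L_-\ee^{-v_j\sg}\ \text{ on }(b_j,a_{j+1}),\notag\\
\|\vec L\|+\|\nabla_{\vec v}\vec L\|\le C\bigl(1+\dist(z,\partial S)^{-1/4}\bigr).\label{eq:L}
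\end{gather}
See \cite{DIZ,DKMVZ} or \cite[Appendix~D]{Trogdon}. The constant does not depend on $\vec v$, because the theta function formula for $\vec L$ is smooth and periodic in $\vec v$. With $\vec v=(v_j)$ as above, we name the columns of the two basic matrices and define the error matrix:
\[
\vec N=\vec L\Phi^{\sg}=\begin{bmatrix}\vec a&\vec b\end{bmatrix},\qquad \vec X=\lambda^{\sg}\vec Y_n=\begin{bmatrix}\vec p&\vec q\end{bmatrix},\qquad \vec R_n=\vec X\vec N^{-1}.
\]
The matrix $\lambda^{-\sg}\vec N$ is the leading term in \cite{Trogdon}, normalized at infinity. We have $\vec R_n(\infty)=\vec I$. The columns of $\vec N$ have no jump across the gaps, $\vec a(c_j)=0$, and $\vec b$ has a simple pole at $c_j$. On $S$,
\begin{equation}\label{eq:ab}
\vec b_\pm=\pm\rho\,\vec a_\mp,\qquad \det\begin{bmatrix}\vec a_+&\vec a_-\end{bmatrix}=1/\rho,\qquad \rho\|\vec a_\pm\|^2\le C\nu'.
\end{equation}
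For a column vector $\vec u$ we put $\vec u^\perp=\begin{bmatrix}-u_2&u_1\end{bmatrix}$, so that $\vec u^\perp\vec w=\det\begin{bmatrix}\vec u&\vec w\end{bmatrix}$.

Near $S_j$ we use the coordinate $z=\frac{a_j+b_j}2+\frac{b_j-a_j}2\cos\theta$ and set $t(z)=|\Im\theta|$. Fix $t_0>0$ such that the ellipses $\{t(z)\le t_0\}$ are disjoint and contain neither a point $c_j$ nor a zero of $Q$. Let $\cE_t$ be the union of the ellipses $\{t(z)<\min(t,t_0)\}$. By the maximum principle, $\Re\fg\asymp t(z)$ on $\cE_{t_0}$.

\section{Dbar analysis in the whole plane}\label{s:dbar}

In this section $u=\log h\in\cH_\omega$ with $\omega$ admissible, and all constants are uniform over this class. Note that $\ee^{-cn}=\OO(\omega(1/n))$ and $\sum_{2^k>n}\omega(2^{-k})=\OO(\varepsilon_n)$. Fix a smooth non-increasing function $\chi$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and put
\[
d(z)=\min\{1,\dist(z,\partial S)\}+n^{-2}.
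\]

\subsection{Extension of the weight}

Let $V_m$ be the de la Vall\'ee Poussin mean in the variable $\theta$ on each $S_j$. It reproduces polynomials of degree $m$, produces polynomials of degree less than $2m$, and has norm at most $3$ in $L^p(\mathrm d\theta)$. Put $u_0=V_1u$ and $u_k=V_{2^k}u-V_{2^{k-1}}u$, so that $\|u_k\|_\infty\le C\omega(2^{-k})$. On $\cE_{t_0}$ define
\[
u^\sharp(z)=\sum_{k\ge0}u_k(z)\chi(2^kt(z)),\qquad \tilde u(z)=\sum_{2^k\le n}u_k(z)\chi(2^kt(z)).
\]
By the Bernstein--Walsh inequality the $k$th term is $\OO(\omega(2^{-k}))$. Hence $u^\sharp$ is a bounded extension of $u$, and $u^\sharp-\tilde u=\OO(\varepsilon_n)$. On $S$ we have $u-\tilde u=\OO(\omega(1/n))$. The function $\tilde u$ is smooth, and it is analytic in $\cE_{1/n}$. This set contains the discs $|z-e|\le c_0n^{-2}$ for a fixed $c_0\in(0,1)$. Since $|\nabla t|\le Cd^{-1/2}$ outside $\cE_{1/n}$,
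\begin{equation}\label{eq:dbaru}
|\dbar\tilde u|\le Cd^{-1/2}\sum_{2^k\le n}2^k\omega(2^{-k})\,1_{\{2^{-k}<t(z)<2^{1-k}\}}.
\end{equation}
A tilde marks the objects built from $\tilde u$ in place of $u$ and $u^\sharp$. Lemma~\ref{l:G} gives $\cG(u-\tilde u)=\OO(\varepsilon_n)$. By \eqref{eq:L}, it follows that
\begin{equation}\label{eq:tilde}
\tilde\Phi/\Phi=1+\OO(\varepsilon_n),\qquad \tilde\lambda/\lambda=1+\OO(\varepsilon_n),\qquad \tilde{\vec L}-\vec L=\OO\bigl(\varepsilon_n(1+\dist(z,\partial S)^{-1/4})\bigr).
\end{equation}

\subsection{Local solutions}

Fix a small $\epsilon>0$. For an endpoint $e$ of $S_j$, let $U_e$ be the $\epsilon$-neighborhood of the half of $S_j$ that contains $e$. Let $U_{c_j}$ be the disc of radius $\epsilon$ about $c_j$, and let $U_\infty=\{\dist(z,\supp\mu)>\epsilon/2\}$. These sets cover the sphere, and their overlaps avoid the discs $|z-e|<\epsilon/2$.

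On $U_e\setminus S$ put $\xi(z)=\int_e^z\fg'$, so that $\Re\xi=\Re\fg$ and $|\xi|\asymp|z-e|^{1/2}$. With principal branches, set
\[
W_{b_j}=\ee^{u^\sharp/2}(z-b_j)^{\alpha_j/2}(z-a_j)^{\beta_j/2},\qquad W_{a_j}=\ee^{u^\sharp/2}(b_j-z)^{\alpha_j/2}(a_j-z)^{\beta_j/2}.
\]
Let $\alpha=\alpha_e$, $y_1(\zeta)=\sqrt{2\pi\zeta}\,I_\alpha(\zeta)$ and $y_2(\zeta)=\sqrt{2\zeta/\pi}\,K_\alpha(\zeta)$, where $I_\alpha$ and $K_\alpha$ are the modified Bessel functions. At a right endpoint define
\[
\vec\Psi=\vec U\mat{y_1}{\ii y_2}{y_1'}{\ii y_2'},\qquad \vec U=\frac12\mat11{-\ii}{\ii}.
\]
At a left endpoint conjugate $\vec\Psi$ and $\vec U$ by $\sg$. The local parametrix is
\begin{equation}\label{eq:P}
\vec P_e=\vec L\,T^{\sg}\,\vec\Psi(n\xi)\,W_e^{-\sg},\qquad T=\Phi W_e\ee^{-n\xi}.
\end{equation}
It has determinant one. Its columns will be measured against
\[
M_1=d^{-\alpha/2}\ee^{n\Re\fg},\qquad M_2=\ell\,d^{\alpha/2}\ee^{-n\Re\fg},\qquad \ell(z)=1+\int_{\min\{1,n^2|z-e|\}}^1y^{\alpha-1}\dd y.
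\]
The factor $\ell$ reflects the singularity of $\vec q$ at $e$ when $\alpha\le0$. We write $C_\varphi(z)=\frac1{2\pi\ii}\int_S\frac{\varphi(x)}{x-z}\dd x$. The next lemma is proved in Appendix~\ref{a:local}.

\begin{Lemma}\label{l:local}
There is an invertible matrix function $\vec F$, equal to $\vec I$ outside the discs $|z-e|<\epsilon/2$, such that
\begin{equation}\label{eq:F}
\|\vec F\|\le Cd^{-1/4},\qquad \|\vec F(z')^{-1}\vec F(z)\|\le C\,\frac{d(z')^{1/2}+|z-z'|^{1/2}}{d(z)^{1/4}d(z')^{1/4}},
\end{equation}
and the following hold in each $U_e$.
\begin{enumerate}
\item[(i)] $\tilde{\vec P}_e\mat1{-C_{\tilde\rho}}01$ extends smoothly across $S$.
\item[(ii)] The columns of $\vec F^{-1}\tilde{\vec P}_e$ are $\OO(M_1)$ and $\OO(M_2)$, respectively.
\item[(iii)] $\|\vec F^{-1}(\dbar\tilde{\vec P}_e)\tilde{\vec P}_e^{-1}\vec F\|\le C|\dbar\tilde u|\bigl(\ee^{-cnt(z)}+\kappa(nt(z))^{-2}\bigr)$.
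\item[(iv)] Let $\tilde\rho(z)=\ee^{\tilde u(z)}(b_j-z)^{\alpha_j}(z-a_j)^{\beta_j}$. For $\pm\Im z>0$ and $z$ bounded away from $e$,
\[
\tilde{\vec P}_e=\Bigl(\vec I+\frac{\vec D_e}n+\OO\Bigl(\frac\kappa{n^2}\Bigr)\Bigr)\tilde{\vec N}\mat10{\pm1/\tilde\rho}1,\qquad \vec D_e=\frac{1-4\alpha_e^2}{8\xi}\tilde{\vec L}\sg\tilde{\vec L}^{-1}.
\]
The function $\vec D_e$ is analytic in $U_e$ except for at most a simple pole at $e$, and $\|\Res_e\vec D_e\|\asymp|1-4\alpha_e^2|$.
\end{enumerate}
\end{Lemma}

\subsection{Correcting the jump}

The matrix $\tilde{\vec P}_e$ has the jump that belongs to $\tilde\rho$. To restore $\rho$, put $\Delta(x)=c_1d(x)^{1/2}/n$ and
\[
\Lambda(z)=\frac1{2\pi\ii}\int_S\chi\Bigl(\frac{|x-z|}{\Delta(x)}\Bigr)\frac{\rho(x)-\tilde\rho(x)}{x-z}\dd x.
\]
The distance from $x\in S$ to $\partial\cE_{1/n}$ is comparable to $d(x)^{1/2}/n$, which is at most $d(x)$. We can therefore fix $c_1$ so small that $|x-z|\le2\Delta(x)$ implies $z\in\cE_{1/n}$ and $d(z)\asymp d(x)$. Then $\Lambda$ vanishes outside $\cE_{1/n}$, and $\Lambda-C_{\rho-\tilde\rho}$ is smooth in $\mathbb C$. The following two estimates are proved in Appendix~\ref{a:int}.

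\begin{Lemma}\label{l:Lambda}
On $U_e\setminus S$ we have $|\dbar\Lambda|\le Cn\,\omega(1/n)\,d^{\alpha_e-1/2}$ and $|\Lambda|\le C\varepsilon_n\ell\,d^{\alpha_e}$.
\end{Lemma}

\begin{Lemma}\label{l:area}
Let $\mathcal K(z,z')=|z-z'|^{-1}+d(z')^{-1/2}|z-z'|^{-1/2}$. For $0<t\le2$ and $z\in\mathbb C$,
\[
\int_{\cE_t}d(z')^{-1/2}\mathcal K(z,z')\dd A(z')\le Ct\log(4/t).
\]
\end{Lemma}

\subsection{Global approximation}\label{s:glue}

Define
\[
\hat{\vec P}_e=\tilde{\vec P}_e\mat1\Lambda01,\qquad \hat{\vec P}_{c_j}=\tilde{\vec N}\mat10{-2\pi\ii(z-c_j)/r_j}1,\qquad \hat{\vec P}_\infty=\tilde{\vec N},
\]
and put $\vec Z_i=\tilde\lambda^{\sg}\vec Y_n\hat{\vec P}_i^{-1}$ on $U_i$. Each $\vec Z_i$ is smooth. For $i=e$ this follows from Lemma~\ref{l:local}(i), since $\Lambda-C_{\rho-\tilde\rho}$ is smooth and $\vec q-C_\rho\,\vec p$ is analytic near $S$. For $i=c_j$, the residue of the second column is $-r_j/(2\pi\ii)$ times the first column, both in $\vec Y_n$ and in $\hat{\vec P}_{c_j}$. Hence the pole cancels.

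On the overlaps, Lemma~\ref{l:local}(iv) and the exponential growth of $\tilde\Phi$ in $U_\infty$ give $\hat{\vec P}_i\hat{\vec P}_l^{-1}=\vec I+\OO(\kappa/n+\ee^{-cn})$. Let $(\phi_i)$ be a fixed partition of unity subordinate to $(U_i)$, and set $\vec Z=\sum\phi_i\vec Z_i$. Then $\vec Z(\infty)=\vec I$ and
\begin{equation}\label{eq:Zi}
\vec Z_i=\vec Z(\vec I+\OO(\varepsilon_n))\ \text{ on }U_i,\qquad \vec Z_e=\vec Z\ \text{ for }|z-e|<\epsilon/2.
\end{equation}
Differentiation gives
\[
\dbar\vec Z=\sum_i(\vec Z_i-\vec Z)\dbar\phi_i-\sum_e\phi_e\vec Z_e\Bigl((\dbar\tilde{\vec P}_e)\tilde{\vec P}_e^{-1}+(\dbar\Lambda)\,\tilde{\vec p}_e\tilde{\vec p}_e^\perp\Bigr),
\]
where $\tilde{\vec p}_e$ is the first column of $\tilde{\vec P}_e$. Thus $\dbar\vec Z=\vec Z\vec W$ with $\vec W$ supported in a fixed bounded set. By \eqref{eq:dbaru} and Lemmas~\ref{l:local} and~\ref{l:Lambda},
\[
\|\vec F^{-1}\vec W\vec F\|\le C\varepsilon_n+\frac{C}{d^{1/2}}\Bigl[n\omega(1/n)1_{\cE_{1/n}}+\sum_{2^k\le n}2^k\omega(2^{-k})\Bigl(\ee^{-cn2^{-k}}+\kappa\frac{4^k}{n^2}\Bigr)1_{\cE_{2^{1-k}}}\Bigr].
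\]
We have $\omega(2^{-k})\le(n2^{-k})^s\omega(1/n)$, with $s<2$ if $\kappa=1$. Lemma~\ref{l:area} therefore yields
\begin{equation}\label{eq:small}
\sup_z\int\mathcal K(z,z')\,\|\vec F^{-1}\vec W\vec F\|(z')\dd A(z')\le C\varepsilon_n+C\omega(1/n)\log n\le C\varepsilon_n.
\end{equation}
The number $\mathcal N=\sup d^{1/4}\|(\vec Z-\vec I)\vec F\|$ is finite, since $\vec Z$ is bounded. The Cauchy--Pompeiu formula reads
\[
(\vec Z(z)-\vec I)\vec F(z)=\frac1\pi\int(\vec Z\vec F)(z')\,(\vec F^{-1}\vec W\vec F)(z')\,\frac{\vec F(z')^{-1}\vec F(z)}{z-z'}\dd A(z').
\]
With \eqref{eq:F} and \eqref{eq:small} it gives $\mathcal N\le C\varepsilon_n(1+\mathcal N)$, so $\mathcal N=\OO(\varepsilon_n)$. By \eqref{eq:Zi},
\begin{equation}\label{eq:Z}
\|(\vec Z_i-\vec I)\vec F\|\le C\varepsilon_nd^{-1/4}\quad\text{on }U_i.
\end{equation}

\begin{Theorem}\label{t:uniform}
Let $\mu$ be as in \eqref{eq:mu} with $\log h\in\cH_\omega$ and $\omega$ admissible, and let $\varepsilon_n$ be given by \eqref{eq:eps}. The following hold uniformly in $z$ and $h$.
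\begin{enumerate}
\item[(a)] $\vec X=(\vec I+\OO(\varepsilon_n))\vec N$ on $U_\infty$, and $\vec X=(\vec I+\OO(\varepsilon_n))\vec N\mat10{-2\pi\ii(z-c_j)/r_j}1$ on $U_{c_j}$.
\item[(b)] On $U_e$, including the boundary values on $S$, we have entrywise
\begin{equation}\label{eq:main}
\vec X=\tilde{\vec P}_e+\varepsilon_nd^{-1/4}\,\OO\mat{M_1}{M_2}{M_1}{M_2}.
\end{equation}
For $|z-e|\ge n^{-2}$ one may replace $\tilde{\vec P}_e$ by $\vec P_e$.
\item[(c)] On compact subsets of the interior of $S$, $\vec p=\vec a_++\vec a_-+\OO(\varepsilon_n)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We have $\vec X=(\lambda/\tilde\lambda)^{\sg}\vec Z_i\hat{\vec P}_i$, so (a) follows from \eqref{eq:tilde} and \eqref{eq:Z}. On $\cE_{1/n}$ we have $\ee^{n\Re\fg}\asymp1$, so Lemma~\ref{l:Lambda} gives $|\Lambda|M_1\le C\varepsilon_nM_2$. Now \eqref{eq:main} follows from \eqref{eq:Z} and Lemma~\ref{l:local}(ii).

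For $|z-e|\ge n^{-2}$, Appendix~\ref{a:local} shows that $|T|\asymp1$ and that the columns of $\vec\Psi(n\xi)W_e^{-\sg}$ are $\OO(M_1)$ and $\OO(M_2)$. By \eqref{eq:tilde} and $u^\sharp-\tilde u=\OO(\varepsilon_n)$, the difference $\vec P_e-\tilde{\vec P}_e$ is then absorbed in the error. Finally, (c) follows from \eqref{eq:main}, Lemma~\ref{l:local}(iv), \eqref{eq:ab} and \eqref{eq:tilde}.
\end{proof}

\section{Extensions and improvements away from the support}\label{s:ext}

We now allow any finite positive measure
\begin{equation}\label{eq:szego}
\mu=\rho\dd x+\mu_s+\sum_{j=1}^Pr_j\delta_{c_j},\qquad \log\rho\in L^1(\nu),
\end{equation}
where $\rho$ and the singular measure $\mu_s$ are carried by $S$. The definitions of Section~\ref{s:global} still apply. Fix a closed set $K\subset\overline{\mathbb C}\setminus\supp\mu$. In Sections~\ref{s:identity} and~\ref{s:BS} the constants depend only on $S$, $K$, the pairs $(c_j,r_j)$, and upper bounds for $\mu(\mathbb R)$ and $\|\log\rho\|_{L^1(\nu)}$.

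\subsection{An exact identity for the error}\label{s:identity}

Put $\bpsi=\vec a_++\vec a_-$ almost everywhere on $S$, and $\bpsi=\vec 0$ on a Lebesgue null set that carries $\mu_s$. At the point masses put $\bpsi(c_j)=-\frac{2\pi\ii}{r_j}\Res_{c_j}\vec b=\OO(\ee^{-cn})$. By \eqref{eq:ab}, $\|\bpsi\|_{L^2(\mu)}\le C$. Define
\begin{equation}\label{eq:H}
\vec r=\vec p-\bpsi,\qquad \vec H_n(z)=\frac1{2\pi\ii}\int_S\frac{\vec a_+\vec a_+^\perp+\vec a_-\vec a_-^\perp}{x-z}\rho(x)\dd x.
\end{equation}

\begin{Proposition}\label{p:identity}
The components of $\vec r$ are orthogonal in $L^2(\mu)$ to all polynomials of degree less than $n$. Moreover, there is a matrix function $\vec H$, with $\vec H=\vec H_n+\OO(\ee^{-cn})$ on $K$, such that
\begin{equation}\label{eq:identity}
\bigl(\vec I-\vec H-\cC[\vec r\bpsi^\perp]\bigr)\bigl(\vec I-\vec R_n^{-1}\bigr)=\cC[\vec r\vec r^\perp]-\vec H.
\end{equation}
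\end{Proposition}

\begin{proof}
By \eqref{eq:sizes} and Jensen's inequality, $\|R\,\vec b\|\le C\cP\sqrt{\rho|R|}$ near $S$. Also $\vec b_+-\vec b_-=\rho\bpsi$ and $\vec b(\infty)=\vec 0$. Lemma~\ref{l:cauchy} and the choice of $\bpsi(c_j)$ give $\vec b=\cC\bpsi$. Therefore
\[
\cC\vec r=\vec q-\vec b=(\vec R_n-\vec I)\vec b=\OO(z^{-n-1}),
\]
which is the stated orthogonality.

Let $\vec E=\operatorname{diag}(1,0)$ and $\vec Q=\vec L\vec E\vec L^{-1}$. Then $\vec a\vec b^\perp=-\vec Q$ and $\vec b\vec a^\perp=\vec I-\vec Q$. Since $\det\vec R_n=1$, we have $\vec p^\perp=\vec a^\perp\vec R_n^{-1}$ and $\vec q^\perp=\vec b^\perp\vec R_n^{-1}$. Taking a polynomial factor out of a Cauchy integral changes it by a polynomial, which is determined by the behavior at infinity. Hence
\begin{align*}
\cC[\vec p\vec p^\perp]&=\vec p\vec q^\perp+\vec E=\vec E-\vec R_n\vec Q\vec R_n^{-1},\\
\cC[\vec p\bpsi^\perp]&=\vec p\vec b^\perp+\vec E=\vec E-\vec R_n\vec Q,\\
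\cC[\bpsi\vec p^\perp]&=\vec b\vec p^\perp+\vec E-\vec I=\vec E-\vec I+(\vec I-\vec Q)\vec R_n^{-1}.
\end{align*}
The function $\vec E-\vec Q$ is analytic off $S$, vanishes at infinity and is $\OO(1/|R|)$ near $S$. By \eqref{eq:ab} its jump is $\rho(\vec a_+\vec a_-^\perp+\vec a_-\vec a_+^\perp)$. It follows that
\[
\cC[\bpsi\bpsi^\perp]=\vec E-\vec Q+\vec H,
\]
where $\vec H-\vec H_n$ is the contribution of the points $c_j$ to the left side. Combining the four formulas, we find
\begin{align*}
\cC[\vec r\bpsi^\perp]&=-(\vec R_n-\vec I)\vec Q-\vec H,\\
\cC[\vec r\vec r^\perp]&=\bigl(\vec I+(\vec R_n-\vec I)\vec Q\bigr)\bigl(\vec I-\vec R_n^{-1}\bigr)+\vec H.
\end{align*}
Substituting the first line into the second gives \eqref{eq:identity}.
\end{proof}

The right side of \eqref{eq:identity} is quadratic in $\vec r$. This avoids the loss of a square root that occurs when pointwise asymptotics are deduced directly from $L^2$ asymptotics.

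\subsection{Measures in the Szeg\H{o} class}\label{s:BS}

We compare $\rho$ with the Bernstein--Szeg\H{o} weights $1/(f\nu')$, see \cite{Peh} for their theory on several intervals. On the unit circle, bounds that are linear in an $L^1$ distance to such weights appear in the proof of Rakhmanov's theorem \cite{Rakhmanov}.

Let $f$ range over the nonzero polynomials of degree at most $n/2$ that are non-negative on $S$. Put $\tau_f=f\nu'\rho$ and
\[
\delta_n=\inf_f\int|\tau_f-1|\dd\nu,\qquad \eta_n=\inf_f\eta(f),\quad \eta(f)=\int(\tau_f-1-\log\tau_f)\dd\nu+\int f\nu'^2\dd\mu_s.
\]
At an endpoint, $f\nu'^2$ is understood as its limit in $[0,\infty]$. If $y=x-1-\log x$, then $|x-1|+|\log x|\le C(y+\sqrt y)$. Hence
\begin{equation}\label{eq:pinsker}
\int\bigl(|\tau_f-1|+|\log\tau_f|\bigr)\dd\nu\le C\eta(f)^{1/2}\quad\text{if }\eta(f)\le1.
\end{equation}
We always have $\eta_n\to0$. Indeed, for $f=-R^2F$ and $\sigma=\pi^{-2}Q^2\mu|_S$,
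\[
\eta(f)=\int F\dd\sigma-1-\int\log\Bigl(F\frac{\mathrm d\sigma}{\mathrm d\nu}\Bigr)\dd\nu.
\]
The infimum of the right side over positive continuous $F$ is zero, by the variational formula for entropy \cite[Lemma~2.3.3]{Simon}. Such $F$ are uniform limits of polynomials.

Below we use the function $\vartheta=\frac\ii\pi f\fg'$, whose boundary values are $\vartheta_\pm=\pm f\nu'$.

\begin{Lemma}\label{l:H}
On $K$ we have $\vec H_n=\OO(\delta_n+\ee^{-cn})$.
\end{Lemma}

\begin{proof}
Since $\delta_n\le1$, it suffices to consider $f$ with $\int\tau_f\dd\nu\le3$. By \eqref{eq:ab}, the jump of $\vartheta\,\vec b\vec b^\perp$ across $S$ is $\tau_f\rho(\vec a_+\vec a_+^\perp+\vec a_-\vec a_-^\perp)$, and the Cauchy integral of this jump differs from $\vec H_n$ by $\OO(\int|\tau_f-1|\dd\nu)$ on $K$. By \eqref{eq:sizes}, \eqref{eq:BW} and Jensen's inequality,
\[
\|R\,\vartheta\,\vec b\vec b^\perp\|\le C\ee^{-n\Re\fg}\ee^{\cP\log\tau_f}\le C\ee^{-n\Re\fg}\cP\tau_f\quad\text{on }\cE_{t_0}\setminus S.
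\]
By Lemma~\ref{l:cauchy} the Cauchy integral can be moved to fixed curves around $S$, where it is $\OO(\ee^{-cn})$.
\end{proof}

\begin{Lemma}\label{l:r}
If $\eta_n<1$, then $\|\vec r\|_{L^2(\mu)}^2=\OO(\eta_n+\ee^{-cn})$.
\end{Lemma}

\begin{proof}
Take $f$ with $\eta=\eta(f)\le1$. A subscript $0$ marks the objects of Section~\ref{s:global} built from $\rho_0=1/(f\nu')$ and the same $\Pi$. This only requires $\log\rho_0\in L^1(\nu)$.

We first construct a polynomial. Let $\vec p_0=\vec a_0+\vartheta\vec b_0$. By \eqref{eq:ab}, both of its boundary values on $S$ equal $\vec a_{0,+}+\vec a_{0,-}$. By \eqref{eq:sizes} and \eqref{eq:BW}, $R\vec p_0$ is bounded near $S$. By Lemma~\ref{l:cauchy}, $\vec p_0$ is therefore rational, with at most simple poles at the $c_j$. Let $\vec p_1$ be its polynomial part.

On small fixed circles about the $c_j$ we have $\cP\log(f\nu')=\cP\log\tau_f-\cP\log\rho=\OO(1)$. By \eqref{eq:BW}, $\vartheta\vec b_0=\OO(\ee^{-cn})$ on these circles. Since $\vec a_0(c_j)=\vec 0$, Cauchy's formula gives
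\begin{equation}\label{eq:p1}
\vec p_1-\vec p_0=\OO(\ee^{-cn})\ \text{ on }S,\qquad \vec p_1(c_j)=\OO(\ee^{-cn}).
\end{equation}
At infinity $\vartheta\vec b_0\to\vec 0$, so $(\lambda/\lambda_0)\vec p_1-\vec p$ has degree less than $n$. The orthogonality in Proposition~\ref{p:identity} implies
\begin{equation}\label{eq:proj}
\|\vec r\|_{L^2(\mu)}\le\|(\lambda/\lambda_0)\vec p_1-\bpsi\|_{L^2(\mu)}.
\end{equation}

Next let $U=\log\tau_f$ and $D=\Phi_0/\Phi=\exp(\cG U/2)$. By \eqref{eq:pinsker}, $\vec v_0-\vec v=\OO(\eta^{1/2})$ and $\lambda_0/\lambda=1+\OO(\eta^{1/2})$. Choose $U_1=\OO(\eta^{1/2})$, constant on each $S_j$, such that $\cG U_1$ and $\cG U$ have the same jumps across the gaps (see Appendix~\ref{a:szego}). Put $U_2=U-U_1$ and $D_2=\exp(\cG U_2/2)$. Then $D_2$ is analytic off $S$, and $|D_2|^2\le\cP\ee^{U_2}$. Thus $D_2$ is in the Hardy space $H^2$, and $\int\Re D_{2,\pm}\dd\nu=D_2(\infty)$. It follows that
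\[
\int|D_{2,\pm}-1|^2\dd\nu=\int\ee^{U_2}\dd\nu+1-2\exp\Bigl(\frac12\int U_2\dd\nu\Bigr)\le\int(\ee^{U_2}-1-U_2)\dd\nu\le C\eta.
\]
The last step uses $\ee^{U_2}-1-U_2\le C(\ee^U-1-U+U_1^2)$. By Lemma~\ref{l:G}, $D/D_2=1+\OO(\eta^{1/2})$ uniformly, so the same bound holds for $D$. Now \eqref{eq:L} gives
\[
\int_S\|\vec p_0-\bpsi\|^2\rho\dd x\le C\int\bigl(|D_+-1|^2+\|\vec v_0-\vec v\|^2\bigr)\dd\nu\le C\eta.
\]
Finally, $\|\vec p_0\|^2\le Cf\nu'^2$ almost everywhere on $S$ by \eqref{eq:ab}, and hence everywhere on $S$ by continuity. So $\int\|\vec p_0\|^2\dd\mu_s\le C\eta$. The lemma follows from \eqref{eq:p1} and \eqref{eq:proj}.
\end{proof}

\begin{Theorem}\label{t:szego}
Let $\mu$ be as in \eqref{eq:szego}. If $n\ge C$ and $\eta_n\le c$, and so for all large $n$, then uniformly on $K$
\[
\vec R_n=\vec I-\vec H_n+\OO(\eta_n+\ee^{-cn}),\qquad \vec H_n=\OO(\delta_n+\ee^{-cn}).
\]
\end{Theorem}

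\begin{proof}
On $K$ we have $\cC[\vec r\bpsi^\perp]=\OO(\|\vec r\|_{L^2(\mu)})$ and $\cC[\vec r\vec r^\perp]=\OO(\|\vec r\|^2_{L^2(\mu)})$. Also $\delta_n^2\le C\eta_n$ by \eqref{eq:pinsker}. By Lemmas~\ref{l:H} and~\ref{l:r}, the first factor in \eqref{eq:identity} is close to $\vec I$. Inverting it gives
\[
\vec R_n^{-1}=\vec I+\vec H+\OO\bigl(\|\vec r\|^2_{L^2(\mu)}+\|\vec H\|^2\bigr).
\]
One more inversion and the same two lemmas complete the proof.
\end{proof}

\subsection{Jacobi-like measures without smoothness}

\begin{Theorem}\label{t:bounded}
Let $\mu$ be as in \eqref{eq:mu}, with $h$ measurable and $1/M\le h\le M$. Then, uniformly on $K$ and over such $h$,
\[
\vec R_n=\vec I+\OO\bigl(\kappa/n+E_{cn}(1/h)_1+\ee^{-cn}\bigr)=\vec I-\vec H_n+\OO\bigl(\kappa/n+E_{cn}(1/h)_2^2+\ee^{-cn}\bigr),
\]
as soon as $n\ge C$ and $E_{cn}(1/h)_1\le c$. In particular:
\begin{enumerate}
\item[(a)] if $h$ has bounded variation, then $\vec R_n=\vec I+\OO(1/n)$;
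\item[(b)] if the $k$th distributional derivative of $h$ is a finite measure on each $(a_j,b_j)$, then $\vec R_n=\vec I+\OO(\kappa/n+n^{-k})$;
\item[(c)] uniformly for $\log h\in\cH_\omega$ with $\omega$ admissible, $\vec R_n=\vec I+\OO(\kappa/n+\omega(1/n))$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The first statement combines Theorem~\ref{t:szego} with Lemma~\ref{l:approx}. Parts (a) and (b) follow from Jackson's theorem in $L^1(\mathrm d\theta)$.

For (c), fix an integer $l>s$. Bernstein's inequality gives $|\partial_\theta^l\tilde u|\le C\sum_{2^k\le n}2^{kl}\omega(2^{-k})\le Cn^l\omega(1/n)$ on $S$. Since $\tilde u$ is bounded, the chain rule and the Landau--Kolmogorov inequalities give the same bound for $\partial_\theta^l\ee^{-\tilde u}$. Jackson's theorem and $1/h-\ee^{-\tilde u}=\OO(\omega(1/n))$ now yield $E_{cn}(1/h)_\infty\le C\omega(1/n)$.
\end{proof}

\section{Optimal errors and asymptotics of recurrence coefficients}\label{s:opt}

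\subsection{Lower bounds}

Fix $S$, the exponents and the point masses in \eqref{eq:mu}. Let $K$ be a circle that encloses $\supp\mu$. Let $S_0$ be a closed interval in the interior of $S$, with midpoint $x_0$. For $h=\ee^u$ put
\[
\err_n^{\mathrm{out}}(u)=\sup_K\|\vec R_n-\vec I\|,\qquad \err_n^{\mathrm{in}}(u)=\sup_{S_0}\|\vec p-\vec a_+-\vec a_-\|.
\]

\begin{Theorem}\label{t:sharp}
For every admissible $\omega$ and all large $n$,
\[
\sup_{u\in\cH_\omega}\err_n^{\mathrm{out}}(u)\asymp\frac\kappa n+\omega(1/n),\qquad \sup_{u\in\cH_\omega}\bigl(\err_n^{\mathrm{out}}(u)+\err_n^{\mathrm{in}}(u)\bigr)\asymp\varepsilon_n.
\]
\end{Theorem}

\begin{proof}
The upper bounds are Theorems~\ref{t:bounded}(c) and~\ref{t:uniform}. We obtain the terms of the lower bounds one at a time.

\emph{Step 1: the term $\kappa/n$.} Let $\kappa=1$ and $u=0$. The matrices $\vec Z_i$ of Section~\ref{s:glue} are then analytic, and $\vec Z_\infty=\vec R_n$. By \eqref{eq:Z} with $\omega(t)=t^{3/2}$, they are $\vec I+\OO(1/n)$ on the overlaps. Put $\vec D=\sum_e(z-e)^{-1}\Res_e\vec D_e$ and $\vec D_{c_j}=\vec D_\infty=\vec 0$.

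By Lemma~\ref{l:local}(iv), the functions $\vec Z_i+(\vec D_i-\vec D)/n$ are analytic on $U_i$ and agree on the overlaps up to $\OO(n^{-2})$. Gluing them with $(\phi_i)$ and using the Cauchy--Pompeiu formula gives $\vec R_n=\vec I+\vec D/n+\OO(n^{-2})$ on $K$. One of the residues of $\vec D$ has norm at least $c$, and the functions $1/(z-e)$ are linearly independent on $K$. So $\err_n^{\mathrm{out}}(0)\ge c/n$.

\emph{Step 2: comparison of two weights.} Write $\omega_n=\omega(1/n)$ and $y=x-x_0$. Let $v\in\cH_\omega$ be supported in $S_0\cap\{y\ge0\}$, with $|v|\le\omega_n$. A superscript $v$ marks objects for $u=v$, and unmarked objects belong to $u=0$. The matrix $\vec X^v\vec X^{-1}$ has no poles at the $c_j$, and its jump gives
\begin{equation}\label{eq:pert}
\vec X^v\vec X^{-1}=(\lambda^v/\lambda)^{\sg}+\frac1{2\pi\ii}\int\frac{\vec p^v\vec p^\perp}{x-z}(\ee^v-1)\rho\dd x.
\end{equation}
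Applying this to $\vec p(z)$ and letting $z\to x_0$, we get
\begin{equation}\label{eq:pertp}
\vec p^v(x_0)-\vec p(x_0)=\frac1{2\pi\ii}\int\vec p^v(x)\frac{\vec p(x)^\perp\vec p(x_0)}y(\ee^v-1)\rho\dd x+\OO(\omega_n).
\end{equation}
By Lemma~\ref{l:G}, $|\cG v|\le C\sum_k\min\{\omega_n,\omega(2^{-k})\}\le C\varepsilon_n$. With Theorem~\ref{t:uniform}(c), this shows that both $\vec p$ and $\vec p^v$ equal $\bpsi+o(1)$ on $S_0$.

In the upper half-plane, $\cG v-2C_v$ has a real part that is $\OO(\omega_n)$ and vanishes on $S$. The function itself is $\OO(\omega_n)$ away from $S$. By reflection it is $\OO(\omega_n)$ near $x_0$ as well. Therefore
\begin{equation}\label{eq:phase}
\bpsi^v(x_0)=\ee^{\ii\beta}\vec a_+(x_0)+\ee^{-\ii\beta}\vec a_-(x_0)+\OO(\omega_n),\qquad \beta=\frac1{2\pi}\int\frac vy\dd x.
\end{equation}

\emph{Step 3: the terms $\omega_n$ and $\omega_n\log n$.} Let $\phi(x)=\pi\int_{x_0}^x\nu'$. The functions $\ee^{\pm\ii n\phi}\vec a_\pm$ are Lipschitz on $S_0$ uniformly in $n$, since $\vec L$ continues analytically across $S_0$ with uniform bounds. By \eqref{eq:ab}, $\bpsi(x)^\perp\bpsi(x_0)=-2\ii\sin(n\phi)/\rho(x_0)+\OO(|y|)$. Hence
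\begin{equation}\label{eq:sin}
\vec p(x_0)^\perp\vec p^v(x)\,\vec p(x)^\perp\vec p(x_0)\,\rho(x)=\frac{4\sin^2n\phi}{\rho(x_0)}+\OO(|y|)+o(1).
\end{equation}
For small fixed $c_2,l>0$ take
\[
v=c_2\,\omega_n\,(1-\chi(ny))\,\chi(y/l)\cos2n\phi.
\]
Its $k$th derivative is $\OO(c_2\omega_nn^k)$ for each $k$, so $v\in\cH_\omega$ for small $c_2$ by Jackson's theorem. We use the identity $4\sin^2n\phi\,\cos2n\phi=-1+2\cos2n\phi-\cos4n\phi$.

The integral of \eqref{eq:sin} against $\ee^v-1$ has modulus at least $c_2\omega_n(l/\rho(x_0)-Cl^2-o(1))$. For small $l$, the coefficient of $1/z$ in \eqref{eq:pert} therefore has norm at least $c\omega_n$. On the other hand $v/\omega_n\to0$ weakly, so $\cG v=o(\omega_n)$ away from $S$, and $\vec N^v\vec N^{-1}=\vec I+o(\omega_n)$ on $K$. Since $\vec X^v\vec X^{-1}=\vec R_n^v\vec N^v\vec N^{-1}\vec R_n^{-1}$, we obtain $\err_n^{\mathrm{out}}(0)+\err_n^{\mathrm{out}}(v)\ge c\omega_n$.

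When the factor $1/y$ is present, integration by parts shows that the oscillating terms contribute $\OO(\omega_n)$. Thus \eqref{eq:pertp} and \eqref{eq:sin} give $\|\vec p^v(x_0)-\vec p(x_0)\|\ge c\omega_n\log n$, while $\beta=\OO(\omega_n)$ in \eqref{eq:phase}. So
\begin{equation}\label{eq:log}
\err_n^{\mathrm{in}}(0)+\err_n^{\mathrm{in}}(v)\ge c\omega_n\log n.
\end{equation}

\emph{Step 4: the integral term.} Take
\begin{equation}\label{eq:v2}
v=c_2\,\chi(ny)\sum_{2^k>n}\bigl(\omega(2^{-k})-\omega(2^{-k-1})\bigr)\bigl(1-\chi(2^ky)\bigr).
\end{equation}
For an integer $i>s$, Jackson's theorem applied to each term gives
\[
E_m(v)_\infty\le Cc_2\Bigl(\omega(1/m)+\sum_{2^k\le m}\omega(2^{-k})(2^k/m)^i\Bigr)\le Cc_2\,\omega(1/m).
\]
So $v\in\cH_\omega$ for small $c_2$. This function is supported in $0\le y\le2/n$ and satisfies $0\le v\le\omega(y)$ there, with $v\ge c_2\omega(y/4)$ for $0<y\le1/n$. Hence $\beta\to0$ and $\beta\ge c\int_0^{1/n}\omega(t)t^{-1}\dd t$.

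By \eqref{eq:main}, $\vec p$ is bounded in the disc $|z-x_0|\le3/n$, so $\vec p(x)^\perp\vec p(x_0)=\OO(ny)$ on the support of $v$. Then \eqref{eq:pertp} is $\OO(\omega_n)$. By \eqref{eq:ab}, the vectors $\vec a_\pm(x_0)$ are uniformly linearly independent. So \eqref{eq:phase} gives $\err_n^{\mathrm{in}}(0)+\err_n^{\mathrm{in}}(v)\ge c\beta-C\omega_n$. Together with \eqref{eq:log}, this completes the proof.
\end{proof}

The logarithm cannot be dropped for individual weights either.

\begin{Corollary}
Let $\kappa=0$, $k\ge0$ and $0<\alpha\le1$. There is a function $u\in C^{k,\alpha}(S)$ such that $\sup_nn^{k+\alpha}\err_n^{\mathrm{in}}(u)=\infty$.
\end{Corollary}

\begin{proof}
Let $\mathcal X$ be the closure of $C^\infty(S)$ in $C^{k,\alpha}(S)$. By Lemma~\ref{l:G}, each $\err_n^{\mathrm{in}}$ is continuous on $\mathcal X$. So the sets $\{u:\sup_nn^{k+\alpha}\err_n^{\mathrm{in}}(u)\le M\}$ are closed. The proof of \eqref{eq:log}, with $\omega(t)=Ct^{k+\alpha}$, applies unchanged to the pair $u$, $u+v$ for any smooth $u$. There $\|v\|_{C^{k,\alpha}}\le Cc_2$, and $c_2$ can be taken arbitrarily small. The closed sets thus have empty interior, and Baire's theorem applies.
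\end{proof}

\begin{Remark}
The Dini condition is also needed. Suppose that $\omega(0+)=0$ and that $\omega$ is admissible except that $\int_0^1\omega(t)t^{-1}\dd t=\infty$. Let $u\in\cH_\omega$ be given by \eqref{eq:v2} with $n$ replaced by a fixed large integer. As in Step~2, $\arg\Phi_+(x)\to\infty$ as $x\uparrow x_0$, for each $n$. Thus $\vec a_++\vec a_-$ oscillates with amplitude at least $c$ in every neighborhood of $x_0$, while $\vec p$ is continuous. Hence $\err_n^{\mathrm{in}}(u)$ does not tend to zero.
\end{Remark}

\subsection{Recurrence coefficients}

Let $xp_n=b_n(\mu)p_{n+1}+a_n(\mu)p_n+b_{n-1}(\mu)p_{n-1}$ be the recurrence for the orthonormal polynomials. Let $\vec M_n$ and $\fg_1$ be the coefficients of $1/z$ in $\vec R_n\vec L$ and in $\fg$ at infinity. Expanding $\vec Y_n=\lambda^{-\sg}\vec R_n\vec L\Phi^{\sg}$ gives
\begin{equation}\label{eq:rec}
b_{n-1}(\mu)^2=(\vec M_n)_{12}(\vec M_n)_{21},\qquad a_n(\mu)=(\vec M_n-\vec M_{n+1})_{11}-\fg_1.
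\end{equation}
Replacing $\vec R_n$ by $\vec I$ produces the usual quasi-periodic leading terms. The upper bounds of Theorems~\ref{t:szego} and~\ref{t:bounded}, taken at $n$ and $n+1$, therefore hold for the recurrence coefficients. For the weight in the experiments of \cite[Section~4]{Trogdon} we can evaluate $\vec H_n$. Similar first-order terms on the unit circle were found in \cite{MM}.

\begin{Theorem}\label{t:example}
Let $\gamma>0$ and $\mu=h(x)\sqrt{1-x^2}\dd x$ on $[-1,1]$, where $h=1$ for $x\le0$ and $h=1+x^\gamma(1+x)^{-1/2}$ for $x>0$. Then
\[
a_n(\mu)-\ii\bigl(2b_n(\mu)-1\bigr)=\frac{(-1)^n\Gamma(\gamma+1)}{\pi(2n)^{\gamma+1}}\bigl(\ee^{\ii\beta}+o(1)\bigr),\qquad \beta=\frac1\pi\int_0^1\frac{\log h(x)}{x\sqrt{1-x^2}}\dd x-\frac{\pi\gamma}2.
\]
\end{Theorem}

\begin{proof}
The function $\varphi=1/h-1$ satisfies $|\varphi^{(l)}(x)|\le C_l|x|^{\gamma-l}$ for all $l\ge0$. Cutting it off on $|x|\le1/m$ and using Jackson's theorem gives $E_m(\varphi)_p=\OO(m^{-\gamma-1/p})$. By Theorem~\ref{t:bounded}, $\vec R_n=\vec I-\vec H_n+\OO(n^{-2\gamma-1})$.

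Write $\log h(\cos\theta)=\sum\hat u_k\ee^{\ii k\theta}$. The same argument gives $\hat u_k=\OO(|k|^{-\gamma-1})$. Hence
\[
D(\zeta)=\exp\Bigl(\hat u_0+2\sum_{k\ge1}\hat u_k\zeta^k\Bigr)=\sum_{l\ge0}d_l\zeta^l
\]
has summable coefficients. For $S=[-1,1]$ we have
\[
L_{11}^2=\frac{\ee^{\fg}}{2R},\qquad L_{21}=-\ii\ee^{-\fg}L_{11},\qquad \vec L=\vec I+\frac\ii{2z}\vec J+\OO(z^{-2}),\qquad \Phi^2=\frac{\ee^{(2n+1)\fg}}{R\,D(\ee^{-\fg})}.
\]
We substitute $x=\cos\theta$ in \eqref{eq:H} and use $D(\ee^{\ii\theta})D(\ee^{-\ii\theta})=h^2$. This gives
\[
\vec M_n=\frac\ii2\mat{\ii s_{2n+1}}{1+s_{2n+2}}{s_{2n}-1}{-\ii s_{2n+1}}+\OO(n^{-2\gamma-1}),\qquad s_k=\frac1{2\pi}\int_{-\pi}^\pi\ee^{\ii k\theta}\frac{D(\ee^{\ii\theta})}{h(\cos\theta)}\dd\theta.
\]
For $k\ge1$ we have $s_k=\sum_ld_l\hat\varphi_{k+l}$, where $\hat\varphi_k$ are the Fourier coefficients of $\varphi(\cos\theta)$.

Near $\theta=\pi/2$, $\varphi(\cos\theta)$ equals $-\max\{\pi/2-\theta,0\}^\gamma$ plus a function that obeys the derivative bounds above with $\min\{2\gamma,\gamma+1\}$ in place of $\gamma$. Thus
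\[
\hat\varphi_k=-\frac{\Gamma(\gamma+1)}{\pi k^{\gamma+1}}\Bigl(\sin\frac{\pi(k-\gamma)}2+o(1)\Bigr).
\]
We have $|D(\ii)|=h(0)=1$, and the formula for the conjugate function gives $\arg D(\ii)=\beta+\pi\gamma/2$. By dominated convergence,
\[
s_k=-\frac{\Gamma(\gamma+1)}{\pi k^{\gamma+1}}\Bigl(\sin\Bigl(\frac{\pi k}2+\beta\Bigr)+o(1)\Bigr).
\]
By \eqref{eq:rec}, $a_n(\mu)=\frac12(s_{2n+3}-s_{2n+1})$ and $2b_n(\mu)-1=\frac12(s_{2n+4}-s_{2n+2})$, up to $\OO(n^{-2\gamma-1})$. The claim follows.
\end{proof}

\section{Conclusions and outlook}

For the measures \eqref{eq:mu}, the order of the error is now known on every class $\cH_\omega$, both off the support and in the whole plane. The exponents affect this order only through the term $\kappa/n$. For an individual measure in the Szeg\H{o} class, Theorem~\ref{t:szego} gives an upper bound and a first-order term, but no matching lower bound in general. We have also not treated infinitely many point masses off $S$, for which asymptotics without a rate are known \cite{CSZ,PY}.

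\appendix

\section{The Szeg\H{o} function}\label{a:szego}

We recall some standard potential theory, see \cite{Widom}. Harmonic measure at infinity is $\nu$. By Harnack's inequality, the jumps of $\cG\varphi$ across the gaps and its values away from $S$ are $\OO(\|\varphi\|_{L^1(\nu)})$. The period matrix of the harmonic measures of $S_1,\dots,S_g$ is invertible. So every vector in $\ii\mathbb R^g$ is the vector of jumps of $\cG\varphi$ for some $\varphi$ that is constant on each $S_j$ and depends linearly on that vector.

For $e\in\partial S$ we have $\cP\log|\cdot-e|=\log|z-e|-\Re\fg$. With \eqref{eq:L}, this gives on $\cE_{t_0}\setminus S$
\begin{equation}\label{eq:sizes}
\|\vec L\|^2\le\frac C{|R|},\qquad \frac1{|R|}\asymp|\fg'|\asymp\ee^{\cP\log\nu'},\qquad |\Phi|^2\asymp\ee^{2n\Re\fg-\cP\log\rho}.
\end{equation}
For a polynomial $f$, subharmonicity gives
\begin{equation}\label{eq:BW}
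|f|\le\exp\bigl(\cP\log|f|+(\deg f)\Re\fg\bigr).
\end{equation}

\begin{Lemma}\label{l:cauchy}
Let $F$ be analytic in $\cE_{t_0}\setminus S$ with $|RF|\le\cP\varphi$ for some $\varphi\in L^1(\nu)$. Then $F_\pm\in L^1(S)$, and $F-C_{F_+-F_-}$ extends analytically across $S$.
\end{Lemma}

\begin{proof}
In the variable $\ee^{\ii\theta}$, the function $RF$ has a harmonic majorant in an annulus. It thus belongs to $H^1$ and tends to its boundary values in $L^1$ \cite[Chapter~10]{Duren}. Since $\mathrm dz/R$ is a smooth multiple of $\mathrm d\theta$, the contour in Cauchy's formula can be collapsed onto $S$.
\end{proof}

\begin{Lemma}\label{l:G}
Let $u$ be real and continuous on $S$, and let $u_k$ be as in Section~\ref{s:dbar}. Then $\sup|\cG u_k|\le C\|u_k\|_\infty$, with $C$ depending only on $S$.
\end{Lemma}

\begin{proof}
For $k\ge1$ the frequencies of $u_k$ lie between $2^{k-1}$ and $2^{k+1}$ in absolute value. Its part with positive frequencies is therefore a convolution of $u_k$ with a kernel of bounded $L^1$ norm. This is also true for $k=0$. So for each $j$ there is a function $F_j=\OO(\|u_k\|_\infty)$, analytic in $\overline{\mathbb C}\setminus S_j$ and real on $\mathbb R\setminus S_j$, with $\Re F_{j,\pm}=u_k$ on $S_j$.

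The function $\cG u_k-F_j$ has a real part that is $\OO(\|u_k\|_\infty)$ and vanishes on $S_j$. By reflection in the variable $\theta$, its $\theta$-derivative is $\OO(\|u_k\|_\infty)$ near $S_j$. The claimed bound holds away from $S$, so it holds everywhere.
\end{proof}

\section{Construction and estimation of local parametrices}\label{a:local}

We prove Lemma~\ref{l:local} at a right endpoint, and we omit the tildes. In $U_e$ the function $\xi^2$ is analytic, with a positive derivative on the real axis. For small $\epsilon$, $\Im\xi$ thus has the sign of $\Im z$. On $S$ we have $\xi_+=\ee^{\pi\ii}\xi_-$ and $W_{e,\pm}=\ee^{\pm\pi\ii\alpha/2}\rho^{1/2}$. At a left endpoint the two half-planes are exchanged in these relations. This inverts the jump matrices, and conjugation by $\sg$ restores them.

\subsection{The matrix $\vec F$}

By \eqref{eq:sizes} and the formula for $\cP\log|\cdot-e|$, we have $|T|\asymp1$. Also $T_+T_-=1$ on $S$. Let $v_e$ be the jump constant of the gap adjacent to $e$, or $0$ if that gap is unbounded. For $\pm\Im z>0$ define
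\[
\vec A=\vec L\,\ee^{\pm v_e\sg/2}\,\vec U\xi^{\sg/2},\qquad \vec A_T=\vec L\,T^{\sg}\,\vec U\xi^{\sg/2}.
\]
Neither matrix jumps across the gap. Since $\vec J\vec U\ii^{\sg}=\vec U$, neither jumps across $S$. Both are $\OO(|z-e|^{-1/2})$. Hence $\vec A$ is analytic in $U_e$, and $\vec A_T$ is analytic in $U_e\cap\cE_{1/n}$. The determinant of $\vec A$ is constant. By the maximum principle, $\vec A$, $\vec A^{-1}$ and $\vec A'$ are bounded for $|z-e|<\epsilon/2$, uniformly in $n$. In this disc we set $\vec F=\vec A\,d^{-\sg/4}$.

The first bound in \eqref{eq:F} is clear, and $\vec F^{-1}$ obeys the same bound. This implies the second bound unless $z$ and $z'$ lie in the same disc. In that case we use $\vec A(z')^{-1}\vec A(z)=\vec I+\OO(|z-z'|)$ and $d(z)\le d(z')+|z-z'|$. We also note that
\begin{equation}\label{eq:FL}
\vec F^{-1}\vec LT^{\sg}\ \text{ and its inverse are bounded in $U_e$ for }|z-e|\ge c_0n^{-2}.
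\end{equation}

\subsection{Large arguments}

For $\Re\zeta\ge0$ and $\pm\Im\zeta\ge0$, the connection formula for $K_\alpha$ reads $y_1(\zeta)=y_2(\ee^{\mp\pi\ii}\zeta)\pm\ii\ee^{\pm\pi\ii\alpha}y_2(\zeta)$. With Hankel's expansion \cite[Sections~10.34 and~10.40]{DLMF}, it gives for $|\zeta|\ge c$
\begin{equation}\label{eq:Psi}
\vec\Psi(\zeta)=\vec\Theta(\zeta)\,\ee^{\zeta\sg}\mat10{\pm\ee^{\pm\pi\ii\alpha}}1,\qquad \vec\Theta=\vec I+\frac{1-4\alpha^2}{8\zeta}\sg+\OO\Bigl(\frac\kappa{|\zeta|^2}\Bigr),\quad\det\vec\Theta=1.
\end{equation}
Here $\vec\Theta=\vec I$ for $\alpha=\pm1/2$, since then $y_2=\ee^{-\zeta}$. Formulas \eqref{eq:FL} and \eqref{eq:Psi} prove (ii) for $|z-e|\ge c_0n^{-2}$.

Substituting \eqref{eq:Psi} in \eqref{eq:P} and using $W_e^2=\ee^{\pm\pi\ii\alpha}\rho(z)$ gives the expansion in (iv). The statement about the pole follows from
\[
\xi^{-1}\vec L\sg\vec L^{-1}=\vec A\mat0{\xi^{-2}}10\vec A^{-1}.
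\]
For (iii), differentiation of \eqref{eq:P} gives
\[
(\dbar\vec P_e)\vec P_e^{-1}=\tfrac12(\dbar u)\,\vec LT^{\sg}\bigl(\sg-\vec\Psi\sg\vec\Psi^{-1}\bigr)T^{-\sg}\vec L^{-1}.
\]
The $1/\zeta$ term of $\vec\Theta$ commutes with $\sg$. So \eqref{eq:Psi} shows that $\sg-\vec\Psi\sg\vec\Psi^{-1}=\OO(\ee^{-2\Re\zeta}+\kappa|\zeta|^{-2})$. On the support of $\dbar u$ we have $|\zeta|\ge\Re\zeta\asymp nt(z)\ge1$ for $\zeta=n\xi$. Now (iii) follows from \eqref{eq:FL}.

\subsection{The jump and small arguments}

Write
\[
\vec P_e=\vec A_T\,n^{\sg/2}\,\vec B(n\xi)W_e^{-\sg},\qquad \vec B(\zeta)=\zeta^{-1/2}\mat{y_1}{\ii y_2}{\zeta y_1'}{\ii\zeta y_2'}.
\]
The function $\zeta^{-\alpha}I_\alpha(\zeta)$ is even and entire, so the first column of $\vec P_e$ is analytic in $U_e\cap\cE_{1/n}$. The relation $K_\alpha(\ee^{\pi\ii}\zeta)=\ee^{-\pi\ii\alpha}K_\alpha(\zeta)-\pi\ii I_\alpha(\zeta)$ shows that the second column jumps across $S$ by $\rho$ times the first. The second column and $C_\rho$ are $o(|z-e|^{-1})$. The matrix in (i) is thus analytic near $S$, which proves (i).

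The matrix $n^{-\sg/2}\vec A^{-1}\vec A_Tn^{\sg/2}$ is analytic in the disc $|z-e|\le c_0n^{-2}$. It is bounded on the boundary by \eqref{eq:FL}, and hence inside. In this disc $d\asymp n^{-2}$, and $|W_e|\asymp n^{-\alpha}|\zeta|^\alpha$ with $\zeta=n\xi$. The columns of $\vec B$ are $\OO(|\zeta|^\alpha)$ and $\OO(|\zeta|^{-|\alpha|})$, except that the second is $\OO(1+|\log|\zeta||)$ for $\alpha=0$. This proves (ii) in the disc.

\section{Estimates of some singular integrals}\label{a:int}

\begin{proof}[Proof of Lemma~\ref{l:Lambda}]
Write $\rho-\tilde\rho=w\varphi$, where $w$ is the Jacobi factor and $\varphi=\ee^u-\ee^{\tilde u}=\OO(\omega(1/n))$. Put $\alpha=\alpha_e$, $d=d(z)$ and $\Delta=d^{1/2}/n$. The points $x$ that contribute to $\Lambda(z)$ satisfy $|x-z|\le C\Delta$ and $d(x)\asymp d$. The integral of $w$ over them is $\OO(d^\alpha\Delta)$. The $\dbar$ derivative of the kernel is $\OO(\Delta^{-2})$, which gives the first bound.

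Let $\Omega$ be the modulus of continuity of $\varphi$ in the variable $\theta$. For $t\le1/n$ we have $u-\tilde u=\sum_{n<2^k\le1/t}u_k+\OO(\omega(t))$. Bernstein's inequality, applied to the $u_k$ and to $\tilde u$, gives
\[
\Omega(t)\le C\Bigl(\omega(t)+nt\,\omega(1/n)+t\sum_{n<2^k\le1/t}2^k\omega(2^{-k})\Bigr),\qquad\text{so}\qquad\int_0^{1/n}\frac{\Omega(t)}t\dd t\le C\varepsilon_n.
\]
Let $r=|z-e|$ and $\varrho=c\min\{r,\Delta\}$ with $c$ small. We split the integral at $|x-z|=\varrho$.

Consider the part $|x-z|>\varrho$. If $r\ge n^{-2}$, then $\varrho\asymp\Delta$ and this part is $\OO(\omega(1/n)d^\alpha)$. If $r<n^{-2}$, it is at most
\[
C\omega(1/n)\int_0^{Cn^{-2}}\frac{y^\alpha}{y+r}\dd y\le C\omega(1/n)\,\ell\,d^\alpha.
\]
The set $\{x\in S:|x-z|\le\varrho\}$ is empty or is an interval centered at $x_1=\Re z$. On it the cutoff equals one, $w\asymp r^\alpha$, $|w'|\le Cr^{\alpha-1}$, and $|\theta(x)-\theta(x_1)|\le C|x-x_1|r^{-1/2}\le1/n$. The integral of $1/(x-z)$ over this interval has modulus at most $\pi$. Subtracting $(w\varphi)(x_1)$ from the numerator, we bound this part by
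\[
Cr^\alpha\Bigl(\omega(1/n)+\int_0^{1/n}\frac{\Omega(t)}t\dd t\Bigr)\le C\varepsilon_n\ell\,d^\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:area}]
The argument is that of \cite[Lemma~4]{Yattselev}. It suffices to treat one interval, say $[-1,1]$, and bounded $z$. Put $z=\cos\theta$, $z'=\cos\theta'$ and $s_\pm=|\sin((\theta'\pm\theta)/2)|$. Then $\mathrm dA(z')=|\sin\theta'|^2\mathrm dA(\theta')$ and $d(z')\ge c|\sin\theta'|^2$. Moreover $|z-z'|=2s_+s_-$ and $|\sin\theta'|\le C(s_++s_-)$. The integral is thus at most
\[
C\int_0^t\int_{-\pi}^\pi\Bigl(\frac1{s_+}+\frac1{s_-}\Bigr)\dd\Re\theta'\dd\Im\theta'\le C\sum_\pm\int_0^t\Bigl(1+\log^+\frac1{|y\pm\Im\theta|}\Bigr)\dd y\le Ct\log\frac4t.\qedhere
\]
\end{proof}

\section{Polynomial approximation of the reciprocal weight}

\begin{Lemma}\label{l:approx}
Under the hypotheses of Theorem~\ref{t:bounded},
\[
\delta_n+\eta_n\le C\bigl(\kappa/n+E_{cn}(1/h)_1+\ee^{-cn}\bigr),\qquad \eta_n\le C\bigl(\kappa/n+E_{cn}(1/h)_2^2+\ee^{-cn}\bigr).
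\]
\end{Lemma}

\begin{proof}
Let $m=\lfloor cn\rfloor$ and let $N$ be large and fixed. We use a generalized Jackson kernel $J_m$. This is an even non-negative trigonometric polynomial of degree at most $m$ and integral one, with $J_m(\phi)\le Cm(1+m|\phi|)^{-N}$ on $[-\pi,\pi]$ and $J_m\asymp m$ for $|\phi|\le1/m$.

Let $Z=\prod_{\alpha_e\ne1/2}(x-e)$. On $S_j$,
\[
Z\nu'\rho=h\,k_j\prod_{e\in\partial S_j}|x-e|^{\sigma_e}.
\]
Here $k_j$ is real-analytic and has no zeros, $\sigma_e=0$ if $\alpha_e=\pm1/2$, and $\sigma_e=\alpha_e+1/2>-1/2$ otherwise. We approximate the reciprocals of the factors separately.

\emph{The factor $h$.} Let $V=V_m(1/h)$. Then $|V|\le3M$, $|\partial_\theta V|\le6mM$ and $\|V-1/h\|_p\le CE_m(1/h)_p$. Put $G=\max\{1/M-V,0\}\le|V-1/h|$. If $V(\theta)<1/(2M)$, then $G\ge1/(4M)$ on an interval of length comparable to $1/m$ about $\theta$. Hence $J_m*G$ is bounded below by a positive constant at all such $\theta$. For a large constant $C_1$, the polynomial $f_j=V+C_1J_m*G$ therefore satisfies
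\[
\frac1{2M}\le f_j\le C\ \text{ on }S_j,\qquad \|hf_j-1\|_{L^p(S_j,\nu)}\le CE_m(1/h)_p,\quad p=1,2.
\]

\emph{An endpoint.} If $\sigma_e=0$, put $f_e=1$. Otherwise let $\sigma=\sigma_e$, and choose $\theta$ so that $e$ corresponds to $\theta=0$. The function $y(\theta)=(|x-e|+m^{-2})^{-\sigma}$ satisfies, for $|\theta|,|\phi|\le\pi$,
\[
\Bigl(\frac{y(\theta+\phi)}{y(\theta)}\Bigr)^{\pm1}\le C(1+m|\phi|)^{2|\sigma|},\qquad |y''(\theta)|\le\frac{Cm^2y(\theta)}{(1+m|\theta|)^2}.
\]
Since $J_m$ is even, Taylor's formula shows that $f_e=J_m*y$ satisfies $f_e\asymp y$ and $f_e/y=1+\OO((1+m|\theta|)^{-2})$, provided $N>2|\sigma|+5$. Hence $\tau_e=f_e|x-e|^\sigma$ equals $1+\OO((m\theta)^{-2})$ and is comparable to $1$ for $m|\theta|\ge1$. For $m|\theta|\le1$ it is comparable to $|m\theta|^{2\sigma}$. Since $2\sigma>-1$,
\[
\int_{S_j}\bigl(|\tau_e-1|+|\log\tau_e|\bigr)\dd\nu\le C/m.
\]

\emph{Joining the intervals.} The function $F_j=f_jf_{a_j}f_{b_j}/k_j$ is analytic and $\OO(\ee^{Cm})$ in a fixed neighborhood of $S_j$, and $|F_j|\ge m^{-C}$ on $S_j$. By the Bernstein--Walsh theorem there is a real polynomial $F$ of degree at most $n/4$ with $|F-F_j|\le C\ee^{Cm-c'n}$ on every $S_j$. Here $c'>0$ does not depend on $m$. If $m/n$ is small enough, then $F/F_j=1+\OO(\ee^{-cn})$.

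For $f=ZF$ we obtain $\tau_f=(1+\OO(\ee^{-cn}))\,hf_j\,\tau_{a_j}\tau_{b_j}$ on $S_j$, where $\tau_e=1$ if $\sigma_e=0$. In particular, $f\ge0$ on $S$. Since $hf_j\asymp1$ and $\tau_e\asymp1$ away from $e$, we have
\[
|\tau_f-1|+|\log\tau_f|\le C(|hf_j-1|+B),\qquad \tau_f-1-\log\tau_f\le C(|hf_j-1|^2+B),
\]
where $B=\ee^{-cn}+\sum_{e\in\partial S_j}(|\tau_e-1|+|\log\tau_e|)$. Integration against $\nu$ proves the lemma.
\end{proof}

\end{document}
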